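# Universal maps and maximal cluster sets on the ball of a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Carando proved that, for a separable Banach space $E$, the bounded holomorphic functions on the ball $B$ whose cluster sets contain a common disc about $0$ form a strongly $\mathfrak c$-algebrable set. We show that the interior of this set contains, up to $0$, an isometric copy of the whole algebra $\{g\in H^\infty(B):g(0)=0\}$. Each function in the copy takes all of its values in every weak neighbourhood of every point of the sphere. The same holds for all uniformly convex spaces, separable or not, and gives the optimal strong $2^{\operatorname{dens}E}$-algebrability. We also extend the Alves–Carando theorem to all $C^*$-algebras, uniform algebras and $L_1$-spaces. Finally, we show that it fails for some reflexive spaces.

## 1. Introduction

All Banach spaces are complex and nonzero. We write $B=B_E$, $\overline B$ and $S=S_E$ for the open unit ball, closed unit ball and unit sphere of $E$, and $\operatorname{dens}E$ for its density character. Put $H_0^\infty(B)=\{g\in H^\infty(B):g(0)=0\}$.

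Let $\partial_E$ be the weak\* closure of $S$ in $E^{**}$. This is $S$ if $\dim E<\infty$, and the closed unit ball of $E^{**}$ otherwise. The cluster set of $f\in H^\infty(B)$ at $z\in\partial_E$ is
$$Cl(f,z)=\bigcap_W\overline{f(W\cap B)},$$
where $W$ runs over the weak\* open neighbourhoods of $z$. We study
$$\mathcal F(E)=\{f\in H^\infty(B):\ \text{for some } r>0,\ \ r\mathbb D\subset Cl(f,z)\ \text{ for all }z\in\partial_E\}.$$
A set is *strongly $\kappa$-algebrable* if it contains, up to $0$, an algebra generated by $\kappa$ algebraically independent elements.

### Previous results

To my knowledge, the best known results are the following.

* Alves and Carando [2, Theorems 1.1 and 1.2] proved that $\mathcal F(E)$ is strongly $\mathfrak c$-algebrable when $E$ is separable. For nonseparable $E$ they obtain a common disc only over a weak\* separable subset of $\partial_E$. This does not reach all of $\partial_E$ when $E$ is $\ell_\infty$ or a nonseparable reflexive space. Their spaceability results concern particular sequence spaces and discs that vary with the point.
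* Alves, Brito and Carando [1] considered $\dim E<\infty$ and a countable set $M\subset S$. They proved that the functions whose radial cluster sets on $M$ contain a common disc form a pointwise strongly $\mathfrak c$-algebrable set, which contains an isomorphic copy of $\ell_1$ up to $0$. For dense $M$, their copy of $\ell_1$ lies in $\mathcal F(E)\cup\{0\}$.

### New results

A *test set* is a set $U=W\cap B$, where $W\subset E$ is weakly open and meets $S$. In infinite dimensions these are exactly the nonempty relatively weakly open subsets of $B$.

**Definition.** A holomorphic map $\Phi:B\to B_F$ is *universal* if, for every nonconstant holomorphic $g:B_F\to\mathbb C$ and every $a\in B_F$, there is $r>0$ such that
$$f(U)\supset g(a)+r\mathbb D$$
for every test set $U$ and every holomorphic $f$ with $\sup_B|f-g\circ\Phi|\le r$.

**Theorem A.** *A universal map $B_E\to B_F$ exists in each of the following cases.*

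1. *$E$ is separable, or is superreflexive and strictly convex, and $\operatorname{dens}F\le\operatorname{dens}E$.*
2. *$E$ is a $C^*$-algebra, a uniform algebra, a space $L_1(\mu)$, or a space with $\partial_E$ weak\* separable, and $F$ is separable.*

This covers all uniformly convex spaces and all spaces $L_p(\mu)$, $1\le p\le\infty$. The inequality $\operatorname{dens}F\le\operatorname{dens}E$ is necessary, since otherwise a nonzero functional vanishes on $\Phi(B)$.

**Corollary B.** *Let $\Phi:B\to B_F$ be universal. Then $g\mapsto g\circ\Phi$ is an isometric algebra embedding of $H^\infty(B_F)$ into $H^\infty(B)$. It sends $H_0^\infty(B_F)\setminus\{0\}$ into the interior of $\mathcal F(E)$. Every $f$ in its range satisfies*
$$f(U)=f(B)\ \text{ for all test sets }U,\qquad Cl(f,z)=\overline{f(B)}\ \text{ for all }z\in\partial_E .$$

*Let $\kappa=\operatorname{dens}E$ in case 1 of Theorem A, and $\kappa=\aleph_0$ in case 2. Then the interior of $\mathcal F(E)$ is strongly $2^\kappa$-algebrable and contains, up to $0$, an isometric copy of $\ell_\infty(\kappa)$. In case 1 it also contains, up to $0$, an isometric copy of the algebra $H_0^\infty(B)$ itself, and $2^\kappa$ is the cardinality of $H^\infty(B)$.*

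Thus in case 1 both the cluster sets and the number of generators are as large as possible.

The set $\mathcal F(E)$ is never dense, since the constant $1$ is at distance at least $1$ from it. If the centres of the discs may move, large cluster sets become generic.

**Theorem C.** *There is an absolute constant $c>0$ with the following property. Let $E$ be as in case 1 of Theorem A, let $g\in H^\infty(B)$ and let $\varepsilon>0$. There is $f_0\in H^\infty(B)$ with $\|f_0-g\|\le\varepsilon$ such that, whenever $\|f-f_0\|\le\varepsilon/8$, every cluster set $Cl(f,z)$, $z\in\partial_E$, contains a disc of radius $c\varepsilon$.*

The last theorem shows that some hypothesis on $E$ is needed. Let $1=\nu_1\ge\nu_2\ge\dots\to0$ with $\sum\nu_n=\infty$. The Lorentz space $d(\nu,p;\Gamma)$ is the completion of the finitely supported functions on $\Gamma$ under
$$\|x\|^p=\sup\Big\{\sum_n\nu_n|x_{\gamma_n}|^p:\ \gamma_1,\gamma_2,\ldots\in\Gamma\text{ distinct}\Big\}.$$

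**Theorem D.**

1. *Let $E$ be locally uniformly rotund (LUR), with a normalized $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$. The following are equivalent:*
   * *(a) $\mathcal F(E)\neq\emptyset$;*
   * *(b) some $f\in H^\infty(B)$ depends on every coordinate;*
   * *(c) a universal map $B\to B_F$ exists whenever $\operatorname{dens}F\le\operatorname{dens}E$.*
2. *Let $E=d(\nu,p;\Gamma)$ with $\Gamma$ uncountable and $1<p<\infty$. If $\inf_n n^{-\varepsilon}(\nu_1+\dots+\nu_n)>0$ for some $\varepsilon>0$, then (c) holds. Otherwise, every $f\in H^\infty(B)$ has $Cl(f,e_\gamma)=\{f(0)\}$ for all but countably many $\gamma$.*

*In particular, $\nu_n=1/n$ gives a reflexive, strictly convex space with $\mathcal F(E)=\emptyset$.*

I do not know whether strict convexity can be omitted in Theorem A.

### Sources of the method

The proofs in [1, 2] use interpolating sequences. We instead interpolate analytic discs at a possibly uncountable family of peak sets, with no loss of norm.

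Several ingredients have earlier sources. Summing functions of positive real part to create singularities goes back to Fatou and Lusin; see [6, Chapter 2]. Holomorphic maps of the disc with dense range in the ball of a separable space are due to Aron, Globevnik and Rudin [3, 7, 14]; see [8] for nonseparable ranges. Summable powers of functionals on superreflexive spaces were used by Cole, Gamelin and Johnson [5, §6]. Our perturbations in algebras follow the idea of the diameter-two argument in [12]. That holomorphic functions on $c_0(\Gamma)$ depend on countably many coordinates is classical; see [9].

We use the following standard fact without further mention. If $f_j:B\to F$ are holomorphic and $\sum_j\|f_j(\cdot)\|$ is bounded on $rB$ for each $r<1$, then $\sum_jf_j$ is holomorphic. Indeed, the finite partial sums are equicontinuous by Cauchy's estimates, so they converge uniformly on compact sets.

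## 2. Interpolation of analytic discs

Let $(h_i,w_i)_{i\in I}$ be pairs of continuous homogeneous polynomials on $E$, with $d_i=\deg h_i\ge1$ and $|h_i|\le1$ on $\overline B$. The $w_i$ may be constant. Put
$$X_i=\{x\in\overline B:h_i(x)=1\}\subset S.$$
We call the family a *peaking system* if the following two conditions hold.

* **(P1)** If $y_n\in\overline B$ and $h_i(y_n)\to1$, then $w_i(y_n)\to1$.
* **(P2)** $I$ is a countable union of sets $J$ such that $\sum_{j\in J}|w_j|$ is bounded on $\overline B$ and the sets $X_j$, $j\in J$, are pairwise disjoint.

By (P1), $w_i=1$ on $X_i$.

**Proposition 1.** *Let $(h_i,w_i)_{i\in I}$ be a peaking system. For each $i\in I$ and $x\in X_i$ there are maps $\lambda_k=\lambda_k^{i,x}:\overline{\mathbb D}\to\mathbb D$, holomorphic near $\overline{\mathbb D}$, with $\lambda_k(0)>0$ and $\lambda_k\to1$ uniformly, which have the following property.*

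*For every Banach space $F$ and all $a_i,b_i\in F$ with $\|a_i\|+4\|b_i\|\le1$, there is a holomorphic $\Phi:B\to B_F$ such that*
$$\Phi\big(\lambda_k^{i,x}(\zeta)x\big)\longrightarrow a_i+\zeta b_i\quad\text{uniformly on }\overline{\mathbb D}\text{ as }k\to\infty,$$
*for all $i\in I$ and $x\in X_i$.*

Note that the discs do not depend on the data $a_i,b_i$.

*Proof.* All limits $\lambda\to1$ are taken in
$$\Lambda=\{\lambda:\ 0<|1-\lambda|\le\tfrac12,\ |\arg(1-\lambda)|\le\tfrac\pi3\}.$$
For $\lambda\in\Lambda$ and $s=|1-\lambda|$ we have $|\lambda|^2\le1-s+s^2\le1-s/2$. Hence
$$1-|\lambda|\ge|1-\lambda|/4.\tag{1}$$
Powers and logarithms are principal branches.

**Step 1: functions that distinguish the peak sets.** Fix $0<\eta\le1/2$. Put $\rho=\cos3\eta\in(0,1)$ and
$$u_j=w_j(1-h_j)^{-\eta}\quad\text{on }B.$$
By (P1), for each $j$ there is $\delta_j\in\{1,\frac12,\frac13,\dots\}$ such that $w_j(y)\ne0$ and $|\arg w_j(y)|\le\eta$ whenever $y\in B$ and $|1-h_j(y)|<\delta_j$. Subdivide the sets in (P2) according to the value of $\delta_j$. This gives a countable cover of $I$, whose members we call *$\eta$-blocks*.

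Let $J$ be an $\eta$-block, with common value $\delta$ and with $\sum_{j\in J}|w_j|\le C$ on $\overline B$. Let $j\in J$. Where $|1-h_j|<\delta$, we have $|\arg u_j|\le\eta+\eta\pi/2\le3\eta$. Elsewhere, $|u_j|\le\delta^{-\eta}|w_j|$. In both cases
$$\operatorname{Re}u_j\ge\rho|u_j|-2\delta^{-\eta}|w_j|.$$
Since $|h_j(y)|\le\|y\|$, the function $V=1+2C\delta^{-\eta}+\sum_{j\in J}u_j$ is holomorphic and satisfies, for some constant $C'$,
$$\operatorname{Re}V\ge1+\rho\sum_{j\in J}|u_j|,\qquad |V(y)|\le C'(1-\|y\|)^{-\eta}.\tag{2}$$

Let $x\in S$. By homogeneity and (1),
$$|(1-\lambda)^\eta u_j(\lambda x)|\le4^\eta|w_j(x)|\qquad(\lambda\in\Lambda).$$
As $\lambda\to1$, the quantity $(1-\lambda)^\eta u_j(\lambda x)$ tends to $d_j^{-\eta}$ if $x\in X_j$, and to $0$ otherwise. By dominated convergence, this convergence holds in $\ell_1(J)$. The peak sets in $J$ are disjoint, so
$$\lim_{\lambda\to1}(1-\lambda)^\eta V(\lambda x)=\begin{cases}d_i^{-\eta}&\text{if }x\in X_i,\ i\in J,\\0&\text{if }x\notin\bigcup_{j\in J}X_j.\end{cases}\tag{3}$$

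Put $p_j=\rho u_j/V$ for $j\in J$. Then
$$\sum_{j\in J}|p_j|<1\quad\text{on }B,\tag{4}$$
and, for $i\in J$ and $x\in X_i$,
$$|p_i(\lambda x)-\rho|+\sum_{j\in J\setminus\{i\}}|p_j(\lambda x)|\longrightarrow0\qquad(\lambda\to1).\tag{5}$$

**Step 2: one function that is singular on all the peak sets.** Let $V_1,V_2,\dots$ be the functions $V$ of the $\frac12$-blocks. Choose $\alpha_n>0$ with $\alpha_n|V_n(y)|\le2^{-n}(1-\|y\|)^{-1/2}$ on $B$, and put $u=\sum_n\alpha_nV_n$. Then $u$ is holomorphic and $\operatorname{Re}u>0$. By (1), (3) and dominated convergence,
$$c(x):=\lim_{\lambda\to1}(1-\lambda)^{1/2}u(\lambda x)\in(0,\infty)\qquad\text{for all }x\in\bigcup_{i\in I}X_i.\tag{6}$$
Put $v=\log u$, so that $|\operatorname{Im}v|<\pi/2$.

**Step 3: cut-off functions.** The functions $\beta_n(t)=\exp(-(t^2+\frac12)/n)$ on $\mathbb R$ vanish at infinity and have supremum less than $1$. We can therefore choose $t_n\ge n$ inductively, each so large that
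$$\sup_{t\in\mathbb R}\sum_{m\le n}\beta_m(t-t_m)<1.$$
Define holomorphic functions on $B$ by
$$\theta_n=\exp\Big(-\frac{(v-t_n)^2+3}{n}\Big),\qquad \tau_n=\frac{u-e^{t_n}}{u+e^{t_n}}.$$
Since $3-\pi^2/4>1/2$, we have $|\theta_n|\le\beta_n(\operatorname{Re}v-t_n)$. Hence
$$\sum_n|\theta_n|\le1,\qquad|\tau_n|<1\qquad\text{on }B.\tag{7}$$

**Step 4: the discs.** Consider all pairs $(\eta,J)$ with $\eta\in\{\frac12,\frac13,\dots\}$ and $J$ an $\eta$-block. List them as $(\eta_n,J_n)_{n\ge1}$, with each pair occurring infinitely often. Let $p_{n,j}$, $j\in J_n$, be the corresponding functions from Step 1.

Fix $i\in I$ and $x\in X_i$. Put
$$\omega(\zeta)=\frac{4+\zeta}{4-\zeta},\qquad\mu_n(\zeta)=1-c(x)^2e^{-2t_n}\omega(\zeta)^{-2}.$$
On $\overline{\mathbb D}$ we have $|\arg\omega|\le2\arcsin\frac14<\pi/6$. So $\mu_n\to1$ uniformly, and $\mu_n(\overline{\mathbb D})\subset\Lambda$ for large $n$.

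By (6), $e^{-t_n}u(\mu_n(\zeta)x)\to\omega(\zeta)$ uniformly on $\overline{\mathbb D}$. In particular, $v(\mu_n(\zeta)x)-t_n$ stays bounded. Since $(\omega-1)/(\omega+1)=\zeta/4$, we obtain
$$\theta_n(\mu_n(\zeta)x)\to1,\qquad4\tau_n(\mu_n(\zeta)x)\to\zeta\qquad\text{uniformly on }\overline{\mathbb D}.\tag{8}$$

For each $k\ge1$ choose a $\frac1{k+1}$-block containing $i$. Choose an occurrence $n_k\ge k$ of this pair in the list, so late that $\mu_{n_k}(\overline{\mathbb D})\subset\Lambda$ and the left side of (5) is less than $1/k$ on $\mu_{n_k}(\overline{\mathbb D})$. Put $\lambda_k=\mu_{n_k}$. Since $\cos\frac3{k+1}\to1$,
$$|p_{n_k,i}(\lambda_k(\zeta)x)-1|+\sum_{j\in J_{n_k}\setminus\{i\}}|p_{n_k,j}(\lambda_k(\zeta)x)|\to0\quad\text{uniformly on }\overline{\mathbb D}.\tag{9}$$

**Step 5: the map.** Given $a_j,b_j$, define
$$\Phi=\sum_n\theta_n\sum_{j\in J_n}p_{n,j}\,(a_j+4\tau_nb_j).\tag{10}$$
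By (4) and (7), each inner sum has norm less than $1$ at each point. Hence $\Phi$ is holomorphic and maps $B$ into $B_F$.

Evaluate (10) at $\lambda_k(\zeta)x$. The term $n=n_k$ tends uniformly to $a_i+\zeta b_i$, by (8) and (9). The remaining terms have total norm at most $1-|\theta_{n_k}(\lambda_k(\zeta)x)|$, which tends uniformly to $0$. ∎

## 3. Universal maps

Let $\kappa$ be an infinite cardinal. Call a peaking system *$\kappa$-dense* if $I$ is a disjoint union of sets $I_\xi$, $\xi<\kappa$, such that each $\bigcup_{i\in I_\xi}X_i$ is weakly dense in $S$.

**Proposition 2.** *If $E$ has a $\kappa$-dense peaking system and $\operatorname{dens}F\le\kappa$, there is a universal map $B\to B_F$.*

*Proof.* Let $(a^\xi,b^\xi)_{\xi<\kappa}$ be dense in $\{(a,b)\in F^2:\|a\|+4\|b\|\le1\}$. Let $\Phi$ be given by Proposition 1, with $(a_i,b_i)=(a^\xi,b^\xi)$ for $i\in I_\xi$. It has the following property.

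> $(*)$ If $\|a\|+4\|b\|\le1$, $\varepsilon>0$ and $U$ is a test set, there is $\psi:\overline{\mathbb D}\to U$, holomorphic near $\overline{\mathbb D}$, with $\|\Phi(\psi(\zeta))-a-\zeta b\|<\varepsilon$ on $\overline{\mathbb D}$.

To see this, write $U=W\cap B$. Choose $\xi$ with $\|a^\xi-a\|+\|b^\xi-b\|<\varepsilon/2$, and then $i\in I_\xi$ and $x\in X_i\cap W$. The map $\psi=\lambda_k^{i,x}x$ works for large $k$.

We now deduce universality from $(*)$ alone. Let $g$ be nonconstant and $a\in B_F$. By the identity theorem, there is $b$ such that $\zeta\mapsto g(a+\zeta b)$ is nonconstant near $0$. After shrinking $b$, we have $\|a\|+4\|b\|\le1$ and
$$3r:=\min_{|\zeta|=1}|g(a+\zeta b)-g(a)|>0.$$

Let $U$ be a test set. The set $a+\overline{\mathbb D}b$ is compact in $B_F$. So $(*)$ and the continuity of $g$ give a disc $\psi$ in $U$ with
$$|g(\Phi(\psi(\zeta)))-g(a+\zeta b)|<r\quad\text{on }\overline{\mathbb D}.$$
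Suppose $\sup_B|f-g\circ\Phi|\le r$ and $|t-g(a)|<r$. Then $f(\psi(\zeta))-t$ differs from $g(a+\zeta b)-g(a)$ by less than $3r$. The latter function vanishes at $0$. By Rouché's theorem, $f\circ\psi$ takes the value $t$, so $t\in f(U)$. ∎

**Proof of Corollary B, assuming Theorem A.** Universality gives $(g\circ\Phi)(U)=g(B_F)$ for every $g\in H^\infty(B_F)$ and every test set $U$, including $U=B$. This proves that the homomorphism is isometric. It also proves the formula for cluster sets, because the sets $W\cap B$ in their definition are test sets. Taking $a=0$ in the definition of universality shows that $g\circ\Phi$ is interior to $\mathcal F(E)$ when $g\in H_0^\infty(B_F)\setminus\{0\}$.

Take $F=\ell_1(\kappa)$. Then $\ell_\infty(\kappa)=F^*$ lies isometrically in $H_0^\infty(B_F)$. A Hamel basis of $F^*$ has $2^\kappa$ elements. It is algebraically independent, because $n$ linearly independent functionals map $B_F$ onto an open subset of $\mathbb C^n$.

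In case 1 we may also take $F=E$. Finally, a continuous function on $B$ is determined by its values on a dense set, so $|H^\infty(B)|\le\mathfrak c^\kappa=2^\kappa$ in that case. ∎

**Remark.** The radial spaceability theorem of [1] improves in the same way. Let $E$ be arbitrary, let $M\subset S$ be nonempty and countable, and let $F$ be separable. For $(x,\xi)\in M\times\mathbb N$, let $h_{x,\xi}$ be a norming functional of $x$, let $w_{x,\xi}=1$, and use the data $(a^\xi,b^\xi)$ above. Since $\lambda_k(0)$ is real, the radial cluster set of $g\circ\Phi$ at every $x\in M$ is $\overline{g(B_F)}$, for all $g\in H^\infty(B_F)$.

## 4. Proof of Theorem A

### 4.1. Separable spaces

If a peaking system has $\bigcup_iX_i$ weakly dense in $S$, then countably many copies of it form an $\aleph_0$-dense system. In particular, an $\aleph_0$-dense system exists under the following condition.

* **(F)** There are norm-one functionals $\varphi_n$, $n\in\mathbb N$, such that $\bigcup_n\{x\in S:\varphi_n(x)=1\}$ is weakly dense in $S$.

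Indeed, take $h_n=\varphi_n$ and $w_n=1$, and use singletons in (P2). A separable space satisfies (F): take norming functionals of a dense sequence $(x_n)$ in $S$.

### 4.2. Strictly convex superreflexive spaces

Consider the following rotundity condition.

* **(R)** Every $x\in S$ has a norming functional $\varphi$ such that $y_n\in\overline B$ and $\varphi(y_n)\to1$ imply $y_n\to x$ weakly.

LUR spaces satisfy (R), even with norm convergence. Reflexive strictly convex spaces also satisfy it. In such a space, every weak cluster point $y$ of $(y_n)$ has $\varphi(y)=1$, and so equals $x$.

**Lemma 3.** *Let $E$ satisfy (R) and let $\kappa=\operatorname{dens}E$. Suppose there is a family of $\kappa$ nonzero polynomials $P_i$, each a product of continuous linear functionals, with $\sum_i|P_i|\le C$ on $\overline B$. Then $E$ has a $\kappa$-dense peaking system.*

*Proof.* Index the family by $I=\kappa\times\kappa$. Let $(O_\alpha)_{\alpha<\kappa}$ be a base of nonempty sets for the norm topology of $S$. The cone over $O_\alpha$ is open in $E$, so a nonzero homogeneous polynomial cannot vanish on $O_\alpha$. For $i=(\alpha,\xi)$ choose $x_i\in O_\alpha$ with $P_i(x_i)\ne0$.

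Let $h_i$ be the functional given by (R) for $x_i$, and put $w_i=P_i/P_i(x_i)$. Then $X_i=\{x_i\}$. Condition (P1) holds because $w_i$ is weakly continuous.

Let $A_n=\{i:|P_i(x_i)|\ge1/n\}$. Then $\sum_{i\in A_n}|w_i|\le nC$ on $\overline B$. Since $w_i(x_i)=1$, a given point equals $x_i$ for at most $nC$ indices $i\in A_n$. So $A_n$ splits into finitely many sets on each of which $i\mapsto x_i$ is injective. This proves (P2).

Finally, $\{x_i:i\in\kappa\times\{\xi\}\}$ is norm dense in $S$ for each $\xi$. ∎

Let $E$ be superreflexive and strictly convex. By §4.1 we may assume that $\kappa=\operatorname{dens}E$ is uncountable. We construct the polynomials required by Lemma 3.

The dual $E^*$ is superreflexive. By Pisier's theorem [13], it has an equivalent norm $|\cdot|$ such that, for some $s\in(1,2]$ and $K<\infty$,
$$|\varphi+\chi|^s+|\varphi-\chi|^s\le2|\varphi|^s+K|\chi|^s\qquad(\varphi,\chi\in E^*).\tag{11}$$
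Averaging $|e^{it}\varphi|^s$ over $t$, we may assume that it is a complex norm. By reflexivity, it is dual to an equivalent norm on $E$.

We choose $\chi_\gamma\in E^*$, $\gamma<\kappa$, by a transfinite version of Mazur's construction. The span $Y_\gamma$ of $\{\chi_\beta:\beta<\gamma\}$ has density less than $\kappa$. So there is a subset $N_\gamma$ of the new unit ball of $E$, of cardinality less than $\kappa$, with $|\varphi|=\sup_{x\in N_\gamma}|\varphi(x)|$ for all $\varphi\in Y_\gamma$. The span of $N_\gamma$ is not dense in $E$. Choose $\chi_\gamma$ vanishing on $N_\gamma$, with $|\chi_\gamma|=1$.

For $\varphi\in Y_\gamma$ and $t\in\mathbb C$ we have $|\varphi-t\chi_\gamma|\ge|\varphi|$. Hence (11) gives $|\varphi+t\chi_\gamma|^s\le|\varphi|^s+K|t|^s$. By induction, all finite sums satisfy
$$\Big|\sum t_\gamma\chi_\gamma\Big|^s\le K\sum|t_\gamma|^s.$$
By duality, $\sum_\gamma|\chi_\gamma(x)|^{s/(s-1)}$ is bounded on $\overline B$. Apply Lemma 3 to $P_\gamma=\chi_\gamma^m$, with an integer $m\ge s/(s-1)$. Together with Proposition 2, this proves case 1.

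In the rest of this section we may assume $\dim E=\infty$.

### 4.3. $C^*$-algebras

We verify (F). An infinite-dimensional $C^*$-algebra contains pairwise orthogonal positive elements $s_n$ of norm one. By functional calculus, put
$$q_n=\min(2s_n,1),\qquad c_n=(2s_n-1)_+.$$
Then $0\le c_n\le q_n\le1$, $q_nc_n=c_n$ and $\|c_n\|=1$. Choose states $\varphi_n$ with $\varphi_n(c_n)=1$. For $x\in\overline B$, computing in the unitization, put
$$y_n=(1-q_n)x(1-q_n)+c_n\in E.$$
The two summands are orthogonal on both sides, so $\|y_n\|\le1$. Since $\varphi_n((1-q_n)^2)=0$, the Cauchy–Schwarz inequality gives $\varphi_n(y_n)=1$.

A sequence $(z_n)$ in $\overline B$ with $z_n^*z_m=z_nz_m^*=0$ for $n\ne m$ satisfies $\|\sum t_nz_n\|\le\max|t_n|$ for finite sums, so it is weakly null. This applies to $(c_n)$, $(q_n)$ and $(q_nxq_n)$. Multiplication by $x$ is weakly continuous, and therefore
$$y_n-x=c_n-q_nx-xq_n+q_nxq_n\to0\quad\text{weakly}.$$

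### 4.4. Uniform algebras

Let $E\subset C(K)$ be a uniform algebra. Again we verify (F). The Choquet boundary norms $E$, so it is infinite. Choose points $k_n$ in it with pairwise disjoint open neighbourhoods $O_n$. By the Bishop–de Leeuw theorem [4, §2.3], there are $f_n\in E$ with $f_n(k_n)=1=\|f_n\|$ and $|f_n|\le\frac12$ off $O_n$.

For $x\in B$ put $q=(1+x)/(1-x)$ and
$$y_n=1-\frac{2(1-f_n)}{(q+1)(1-f_n)+(1+f_n)/n}.$$
Work on the maximal ideal space. Where $f_n=1$, the denominator is $2/n$ and $y_n=1$. Elsewhere the denominator is $(1-f_n)(q_n+1)$ and $y_n=(q_n-1)/(q_n+1)$, where
$$q_n=q+\frac{1+f_n}{n(1-f_n)},\qquad\operatorname{Re}q_n>0.$$
So the denominator is invertible in $E$, and $\|y_n\|=y_n(k_n)=1$.

Each point of $K$ lies in at most one $O_n$. Hence $y_n\to x$ pointwise on $K$, and thus weakly. So (F) holds with the evaluations at the points $k_n$.

### 4.5. The spaces $L_1(\mu)$

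By the Kakutani–Maharam representation [10, §§14–15], $L_1(\mu)$ is isometric to $\ell_1(\Gamma)\oplus_1L$. Here $\Gamma$ may be empty, and $L$ is either $\{0\}$ or an $\ell_1$-sum of spaces $L_1(\mathbb T\times\Omega_\alpha)$, with probability spaces $\Omega_\alpha$.

Suppose first that $L\neq\{0\}$. We show that $L$ satisfies (F). Let $t$ denote the $\mathbb T$-coordinate in every summand, and put $\varphi_n(y)=\int yt^{-n}$. Let $y=|y|\sigma\in S_L$, with $|\sigma|=1$. For $0<r<1$, let $K_r(s)=\sum_{k\in\mathbb Z}r^{|k|}s^k>0$ be the Poisson kernel. Put
$$y_n=|y|\,K_r(t^n\bar\sigma)\,t^n.$$
Expanding $K_r$ and using the Riemann–Lebesgue lemma, we get $y_n\to ry$ weakly and $\varphi_n(y_n)=\|y_n\|\to1$. Normalizing $y_n$ and letting $r\to1$ proves (F) for $L$.

We now define a peaking system on $\ell_1(\Gamma)\oplus_1L$. An index consists of:

* a finite set $A\subset\Gamma$;
* positive integers $m_\gamma$ and roots of unity $\sigma_\gamma$, for $\gamma\in A$;
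* integers $n\ge1$ and $m_0\ge0$, with $m_0=0$ if $L=\{0\}$.

We require $N=m_0+\sum_Am_\gamma\ge1$. Put
$$h(x,y)=w(x,y)=\Big(\frac{N\varphi_n(y)}{m_0}\Big)^{m_0}\prod_{\gamma\in A}\Big(\frac{N\bar\sigma_\gamma x_\gamma}{m_\gamma}\Big)^{m_\gamma},$$
omitting the first factor if $m_0=0$. The weighted arithmetic–geometric mean inequality gives
$$|h(x,y)|^{1/N}\le\|y\|+\sum_{\gamma\in A}|x_\gamma|.$$
Hence $|h|\le1$ on $\overline B$, and $\operatorname{supp}x=A$ on the peak set. Condition (P1) is trivial.

The peak set contains $N^{-1}(\sum_Am_\gamma\sigma_\gamma e_\gamma,\ m_0y)$ for each $y\in S_L$ with $\varphi_n(y)=1$, the second component being $0$ if $m_0=0$. As the index varies, these points are weakly dense in $S$.

For (P2), order $\Gamma$ linearly. Group the indices according to $n$, $m_0$ and the ordered list of pairs $(m_\gamma,\sigma_\gamma)$. There are countably many groups. Within one group the sets $A$ are distinct and have the same size $k$. So the peak sets are disjoint, and on $\overline B$
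$$\sum|w(x,y)|\le C\sum_{|A|=k}\prod_{\gamma\in A}|x_\gamma|\le C,$$
where $C$ depends on the group. By §4.1, there is an $\aleph_0$-dense system.

### 4.6. Spaces with $\partial_E$ weak\* separable

Let $Z\subset E^{**}$ be a separable infinite-dimensional subspace containing a weak\* dense subset of $\partial_E$. The sphere $S_Z$ is weakly dense in the ball of $Z$, and hence weak\* dense in $\partial_E$. By the Bishop–Phelps theorem, we obtain unit vectors $z_n\in E^{**}$, weak\* dense in $\partial_E$, and $\varphi_n\in S_{E^*}$ with $z_n(\varphi_n)=1$.

Apply Proposition 1 on $E^{**}$, with $h_{n,\xi}=\varphi_n$, $w_{n,\xi}=1$, singleton blocks, and the data $(a^\xi,b^\xi)$ from Proposition 2. On $r\partial_E$, $r<1$, the series for $u$ converges uniformly. So does (10), since $\operatorname{Re}v$ is bounded above there and $t_n\ge n$. Thus $\Phi$ is weak\*-to-norm continuous on $r\partial_E$.

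Write a test set as $W\cap B$, with $W$ weak\* open in $E^{**}$ and meeting $S$. As in Proposition 2, some disc $\lambda_kz_n$ lies in $W$ and satisfies the estimate in $(*)$. By continuity and the compactness of $\overline{\mathbb D}$, the same holds for $\lambda_kx$ when $x\in S$ is sufficiently weak\* close to $z_n$. So $\Phi|_B$ satisfies $(*)$ and is universal.

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

In §§4.1 and 4.2 we obtained a peaking system with points $x_i\in X_i$ such that $\{x_i:i\in I\}$ is norm dense in $S$. Put $\psi_{i,k}=\lambda_k^{i,x_i}x_i$.

For each $i$, pass to a subsequence along which $(g\circ\psi_{i,k})'(0)$ converges, say to $g_i$. Choose $b_i\in\mathbb C$ with $|b_i|=\frac14$ and $|g_i+\varepsilon b_i|\ge\varepsilon/4$. Let $\Phi:B\to\mathbb D$ be given by Proposition 1 for the data $(0,b_i)$, and put $f_0=g+\varepsilon\Phi$.

Suppose $\|f-f_0\|\le\varepsilon/8$. By Montel's theorem, a further subsequence of $f\circ\psi_{i,k}$ converges locally uniformly on $\mathbb D$ to some $G_i$. Cauchy's estimate for $(f-f_0)\circ\psi_{i,k}$ gives $|G_i'(0)|\ge\varepsilon/8$. By Bloch's theorem, $G_i(\mathbb D)$ contains a disc $s_i+c\varepsilon\mathbb D$, with $c>0$ absolute. Moreover $G_i(\mathbb D)\subset Cl(f,x_i)$, because $\psi_{i,k}\to x_i$.

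Given $z\in\partial_E$, choose a net $(i_\alpha)$ such that $x_{i_\alpha}\to z$ weak\* and the bounded net $(s_{i_\alpha})$ converges, say to $s$. Every weak\* open $W\ni z$ eventually contains $x_{i_\alpha}$. Hence $\overline{f(W\cap B)}$ eventually contains $s_{i_\alpha}+c\varepsilon\mathbb D$, and so it contains $s+c\varepsilon\mathbb D$. This disc therefore lies in $Cl(f,z)$. ∎

## 6. Proof of Theorem D

Let $E$ have a normalized $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$, and let $f\in H^\infty(B)$. The finite-dimensional coordinate sections of $B$ are complete Reinhardt domains. So $f(x)=\sum_\alpha c_\alpha x^\alpha$ for finitely supported $x\in B$, where $\alpha$ runs over finitely supported multi-indices. Parseval's identity on finite-dimensional tori gives
$$\sum_\alpha|c_\alpha x^\alpha|^2\le\|f\|^2\qquad(x\in\overline B).\tag{12}$$
For general $x\in\overline B$, this follows by applying it to the finite truncations of $rx$ and letting $r\to1$.

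We say that $f$ *depends on the coordinate* $\gamma$ if $f(x)\ne f(x-x_\gamma e_\gamma)$ for some $x\in B$. By density of the finitely supported vectors, this holds exactly when $c_\alpha\ne0$ for some $\alpha$ with $\alpha_\gamma>0$.

Consider the following condition, which holds in every LUR space.

* **(K)** For each $\gamma$, every net in $B$ converging weakly to $e_\gamma$ converges in norm.

**Lemma 4.** *Assume (K).*

*(i) If $f$ does not depend on $\gamma$, then $Cl(f,e_\gamma)=\{f(0)\}$.*

*(ii) Let $\Gamma$ be uncountable, and put $\phi(n)=\sup_{|A|=n}\|\sum_{\gamma\in A}e_\gamma\|$. Suppose $\inf_nn^{-\varepsilon}\phi(n)=0$ for every $\varepsilon>0$. Then $Cl(f,e_\gamma)=\{f(0)\}$ for all but countably many $\gamma$.*

*Proof.* (i) If $x\to e_\gamma$ weakly in $B$, then $x-x_\gamma e_\gamma\to0$ in norm. So $f(x)=f(x-x_\gamma e_\gamma)\to f(0)$.

(ii) By (i), it suffices to show that only countably many $c_\alpha$ are nonzero. Suppose not. Then there are $m\ge1$, $\delta>0$ and infinitely many $\alpha$ of degree $m$ with $|c_\alpha|\ge\delta$.

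Take $n$ of these multi-indices, and a set $A$ of size $mn$ containing their supports. Apply (12) to $x=\phi(mn)^{-1}\sum_{\gamma\in A}e_\gamma$. Since $\phi(mn)\le m\phi(n)$, we get
$$n\delta^2\le\|f\|^2\,(m\phi(n))^{2m}\qquad\text{for all }n.$$
This contradicts the hypothesis with $\varepsilon=1/(2m)$. ∎

**Proof of part 1.** Conditions (R) and (K) hold. Lemma 4(i) gives (a)⇒(b), and Corollary B gives (c)⇒(a).

For (b)⇒(c), Theorem A lets us assume that $\Gamma$ is uncountable. Let $f$ depend on every coordinate. The multi-indices $\alpha\ne0$ with $c_\alpha\neq0$ have finite supports that cover $\Gamma$. So there are $|\Gamma|=\operatorname{dens}E$ of them. By (12), Lemma 3 applies to $P_\alpha=(c_\alpha x^\alpha)^2$. Proposition 2 now gives (c).

**Proof of part 2.** Let $E=d(\nu,p;\Gamma)$. Every separable subspace lies in a copy of the classical space $d(\nu,p)$, which is reflexive [11, §4.e]. Hence $E$ is reflexive.

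To prove strict convexity, suppose that $x$, $y$ and $z=(x+y)/2$ have norm one. Choose distinct $\gamma_n$ with $\sum\nu_n|z_{\gamma_n}|^p=1$. Strict convexity of $|\cdot|^p$ gives $x_{\gamma_n}=y_{\gamma_n}$ for all $n$. So the same sequence attains the norms of $x$ and $y$.

If $x_\beta\ne0$ for some $\beta\notin\{\gamma_n\}$, choose $n$ with $|x_{\gamma_n}|<|x_\beta|$. Replacing $\gamma_n$ by $\beta$ would give $\|x\|>1$. So $x$ vanishes off $\{\gamma_n\}$, and so does $y$. Thus $x=y$. Hence $E$ is strictly convex and satisfies (R).

To prove (K), let $x\in B$ and $y=x-x_\gamma e_\gamma$. Let $(y_n^*)$ be the decreasing rearrangement of $|y|$, and put $T=\sum_n\nu_{n+1}(y_n^*)^p$. Then $|x_\gamma|^p+T\le1$, and
$$\|y\|^p=(y_1^*)^p+\sum_n\nu_{n+1}(y_{n+1}^*)^p\le(\nu_2^{-1}+1)T\le(\nu_2^{-1}+1)(1-|x_\gamma|^p).$$
This gives (K).

Finally, $\phi(n)^p=\nu_1+\dots+\nu_n$. Suppose this is at least $c_0n^\varepsilon$ for some $c_0,\varepsilon>0$ and all $n$. Every $x\in\overline B$ has $x_n^*\le\phi(n)^{-1}$. So $\sum_\gamma|x_\gamma|^m$ is bounded on $\overline B$ for an integer $m>p/\varepsilon$, and Lemma 3 and Proposition 2 give (c). If there is no such lower bound, Lemma 4(ii) applies. ∎

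**Remark.** The property $\mathcal F(E)\neq\emptyset$ can be destroyed by an arbitrarily small change of norm. For uncountable $\Gamma$, the $C^*$-algebra $c_0(\Gamma)$ is covered by Theorem A. For $0<\varepsilon<1$, give it the norm
$$\|x\|_\varepsilon=\sup_{\alpha\ne\beta}\big(|x_\alpha|+\varepsilon|x_\beta|\big).$$
On the new ball, $\varepsilon\|x-x_\gamma e_\gamma\|_\infty\le1-|x_\gamma|$, so (K) holds. Also $\phi(n)\le1+\varepsilon$. By Lemma 4(ii), $\mathcal F(c_0(\Gamma),\|\cdot\|_\varepsilon)$ is empty.
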